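\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bottom=3.5cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[Partitions with two or three part sizes]
{Congruences and parity for partitions with two or three part sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu_k(n)$ count the partitions of $n$ with exactly $k$ part sizes. We determine
all arithmetic progressions on which $\nu_2$ is divisible by $4$, and all those on which
$\nu_3$ is even. This proves two conjectures of Keith (Int.\ J.\ Number Theory
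13:229--241, 2017). We also show that the number of $n\leq x$ with $\nu_3(n)$ odd has
order $x(\log x)^{-\delta}(\log\log x)^{-3/2}$, where $\delta=0.086\ldots$ is the
multiplication table constant. Both results follow from rearranging the underlying
double Lambert series modulo a power of $2$.
\end{abstract}

\maketitle

\section{Introduction}

In 1921, MacMahon \cite{Mac1921} studied the number $\nu_k(n)$ of partitions of $n$ in
which exactly $k$ different sizes of part occur. Its generating function is the
$k$-fold Lambert series
\begin{align}
\sum_{n=1}^\infty\nu_k(n)q^n=\sum_{1\leq m_1<\cdots<m_k}
\frac{q^{m_1+\cdots+m_k}}{(1-q^{m_1})\cdots(1-q^{m_k})}.\label{gf}
\end{align}
Thus $\nu_1(n)$ is the number $d(n)$ of divisors of $n$. MacMahon, and later Dilcher
\cite{Dil1995} and Andrews \cite{And1999}, expressed $\nu_2(n)$ and $\nu_3(n)$ through
convolutions of divisor functions. For example, with $\sigma(n)$ the sum of the divisors
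of $n$,
\begin{align}
2\nu_2(n)=\sum_{j=1}^{n-1}d(j)d(n-j)-\sigma(n)+d(n).\label{MacMahon}
\end{align}
These functions are also tied to overpartitions \cite{CL2004}, since $n$ has exactly
$\sum_k2^k\nu_k(n)$ overpartitions.

Keith \cite{Kei2016} began the study of their congruences and, together with Rouse,
proved that $\nu_2(16n+14)\equiv0\pmod4$. Using modular forms and computer
verifications, he \cite[Theorems~1 and 2]{Kei2017} then showed that
\begin{align}
\nu_2(An+B)&\equiv0\pmod4\quad\text{for all }n\geq0,\label{cong-2}\\
\nu_3(An+B)&\equiv0\pmod2\quad\text{for all }n\geq0,\label{cong-3}
\end{align}
when $(A,B)$ is one of $(36,30)$, $(72,42)$, $(196,70)$ and $(252,114)$. For a
combinatorial approach to such congruences and for related results, see DeWitt and
Keith \cite{DK2025} and Jirattikansakul et al.\ \cite{JKKMS2026}. Keith asked for an
infinite class of such pairs $(A,B)$, and he made two conjectures about all of them.
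Throughout, $A$ and $B$ are positive integers and $\mathcal P=\{An+B:n\geq0\}$.

\begin{conjecture}{\cite[Conjecture~1]{Kei2017}}\label{conj-1}
If \eqref{cong-2} holds, then $\mathcal P$ contains no sum of two squares, and every
$N\in\mathcal P$ satisfies $\sigma(N)\equiv0\pmod8$ and $d(N)\equiv d(N/2)^2\pmod8$.
\end{conjecture}

\begin{conjecture}{\cite[Conjecture~2]{Kei2017}}\label{conj-2}
If \eqref{cong-3} holds, then so does \eqref{cong-2}.
\end{conjecture}

To prove these conjectures one has to rule out congruences on infinitely many
progressions. Our first result supplies the necessary formula. We write $p\,\|\,n$ if
$p\mid n$ and $p^2\nmid n$. Call $n$ \emph{generic} if there are at least three odd
primes $p$ with $p\,\|\,n$, at least one of which is congruent to $3$ modulo $4$.
Almost all integers are generic.

\begin{theorem}\label{THM-1}
Let $n$ be generic and let $p$ be any odd prime with $p\,\|\,n$. Let $e_p(n)$ be the
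number of factorizations $n=ab$ with $1\leq a<b$, $a\equiv b\pmod2$ and $p\mid a$. Then
\begin{align*}
\nu_2(n)\equiv2e_p(n)\pmod4,\qquad\nu_3(n)\equiv e_p(n)\pmod2.
\end{align*}
\end{theorem}

For instance, $e_3(105)=1$, so $\nu_3(105)$ is odd. Unless $n\equiv2\pmod4$, the number
$e_p(n)$ depends on the relative sizes of the prime factors of $n$, which no congruence
condition can control. This leads to the following classification.

\begin{theorem}\label{THM-2}
Conjectures \ref{conj-1} and \ref{conj-2} are true. More precisely:
\begin{enumerate}[label={\rm(\roman*)}]
\item \eqref{cong-2} holds if and only if every $N\in\mathcal P$ is congruent to $2$
modulo $4$, is not a sum of two squares, and satisfies $8\mid\sigma(N)$;
\item \eqref{cong-3} holds if and only if every $N\in\mathcal P$ is congruent to $2$
modulo $4$, is not a sum of two squares, and satisfies $8\mid d(N)$.
\end{enumerate}
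\end{theorem}

In particular, each congruence forces $4\mid A$ and $B\equiv2\pmod4$. The remaining
conditions can also be read off from $A$ and $B$.

\begin{corollary}\label{COR}
Suppose that $4\mid A$ and $B\equiv2\pmod4$. Put $A'=A/\gcd(A,B)$, and let $F$ be the
largest odd divisor of $B$ all of whose prime factors divide $A'$. Consider the
conditions
\begin{enumerate}[label={\rm(\alph*)}]
\item either $4\mid d(F)$, or $F$ is not a square and $B/(2F)$ is not a square modulo
$A'$;
\item either $F$ is not a sum of two squares, or $8\mid A$ and $B\equiv6\pmod8$;
\item either $F\equiv7\pmod8$, or $16\mid A$ and $B\equiv14\pmod{16}$.
\end{enumerate}
Then \eqref{cong-3} holds if and only if {\rm(a)} and {\rm(b)} both hold, and
\eqref{cong-2} holds if and only if \eqref{cong-3} or {\rm(c)} holds.
\end{corollary}

This recovers the five progressions above without computation. It also gives infinite
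classes: both congruences hold for $(A,B)=(4p^2,2pC)$ whenever $p\equiv3\pmod4$ is prime
and $C$ is an odd quadratic nonresidue modulo $p$.

Although these progressions all lie in one residue class modulo $4$, the two
divisibility properties hold for almost all integers. Our last result gives the exact
order of the number of exceptions.

\begin{theorem}\label{THM-3}
Let $\delta=1-(1+\log\log2)/\log2=0.086\ldots$. For all sufficiently large $x$,
\begin{align*}
\#\{n\leq x:4\nmid\nu_2(n)\}\asymp\#\{n\leq x:2\nmid\nu_3(n)\}
\asymp\frac{x}{(\log x)^\delta(\log\log x)^{3/2}}.
\end{align*}
\end{theorem}

In Sect.~\ref{sect:1} we reduce both functions to a single auxiliary series and prove
Theorem \ref{THM-1}. Theorem \ref{THM-2} and Corollary \ref{COR} are derived in
Sect.~\ref{sect:2}. In Sect.~\ref{sect:3} we combine Theorem \ref{THM-1} with Ford's
theorems on divisors in intervals to obtain Theorem \ref{THM-3}.

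\section{Proof of Theorem \ref{THM-1}}\label{sect:1}

Let $c(n)$ be the number of divisors of $n$ smaller than $\sqrt n$. We take $c$, $d$ and
$\sigma$ to vanish off the positive integers, and we write $\chi$ for the nontrivial
character modulo $4$. The argument uses the auxiliary series
\begin{gather*}
X(q)=\sum_{a=1}^\infty\frac{q^{a^2+a}}{1-q^a}=\sum_{n=1}^\infty c(n)q^n,\qquad
X_3(q)=\sum_{n=0}^\infty c(4n+3)q^{4n+3},\\
T(q)=\sum_{j=1}^\infty q^{j^2},\qquad
T_{\mathrm o}(q)=\sum_{j=0}^\infty q^{(2j+1)^2},\qquad
T_3(q)=\sum_{j=0}^\infty q^{(4j+3)^2}.
\end{gather*}
We also set
\begin{align*}
w(n)=[q^n]\,T(q)X(q),\quad\rho_1(n)=[q^n]\,T(q)^2,\quad\rho_2(n)=[q^n]\,T(q)T(q^2).
\end{align*}
If $n$ is neither a square nor twice a square, the classical formulas for the forms
$t^2+s^2$ and $t^2+2s^2$ give
\begin{align}
\rho_1(n)=\sum_{a\mid n}\chi(a),\qquad
\rho_2(n)=\frac12\sum_{a\mid n}\Big(\frac{-8}{a}\Big).\label{rho}
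\end{align}

The first lemma reduces the problem to the parity of $w(n)$. On their progressions,
Keith and Rouse made an equivalent reduction for $\nu_2$. The passage from $\nu_2$ to
$\nu_3$ through overpartitions is also due to Keith \cite{Kei2017}, and the
overpartition function was determined modulo $16$ by Xiong \cite{Xio2016}.

\begin{lemma}\label{lem:reduce}
If $n$ is not a square, then
\begin{align}
2\nu_2(n)&\equiv d(n)-\sigma(n)+\rho_1(n)+4c(n/2)+4w(n)\pmod8,\label{nu2}\\
4\nu_3(n)&\equiv2(-1)^n\rho_1(n)+4\rho_2(n)-d(n)-2\nu_2(n)\pmod8.\label{nu3}
\end{align}
If there are at least three odd primes $p$ with $p\,\|\,n$, then
\begin{align}
\nu_2(n)\equiv2w(n)\pmod4,\qquad\nu_3(n)\equiv w(n)\pmod2.\label{nu-w}
\end{align}
\end{lemma}

\begin{proof}
Splitting $\sum_{a,b\geq1}q^{ab}$ along the diagonal gives
$\sum_nd(n)q^n=T(q)+2X(q)$. The square of this series is congruent to
$T(q)^2+4T(q)X(q)+4X(q^2)$ modulo $8$, so \eqref{nu2} follows from \eqref{MacMahon}.

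By \eqref{gf} and Gauss's product formula,
\begin{align*}
1+\sum_{k=1}^\infty\sum_{n=1}^\infty2^k\nu_k(n)q^n
&=\prod_{m=1}^\infty\frac{1+q^m}{1-q^m}=\frac1{1+2T(-q)}\\
&\equiv1-2T(-q)+4T(-q)^2+8T(q)T(q^2)\pmod{16}.
\end{align*}
Comparing the coefficients of $q^n$ and dividing by $2$ gives \eqref{nu3}.

Under the last hypothesis, multiplicativity and \eqref{rho} show that $d(n)$,
$\sigma(n)$, $\rho_1(n)$, $2\rho_2(n)$ and $2c(n/2)=d(n/2)$ are all divisible by $8$.
This proves \eqref{nu-w}.
\end{proof}

Next we dissect $X(q)$ modulo $2$.

\begin{lemma}\label{lem:dissect}
If $n\equiv2\pmod4$, then
\begin{align}
w(n)\equiv[q^n]\,T(q)T_3(q)\pmod2.\label{w-2}
\end{align}
If $n$ is generic, then
\begin{align}
w(n)\equiv[q^n]\,T(q)\big(X_3(q)+X(q^4)\big)\pmod2.\label{w-generic}
\end{align}
\end{lemma}

\begin{proof}
We claim that, modulo $2$,
\begin{align}
X(q)\equiv X_3(q)+X(q^4)+T(q^2)+T(q^4)+T_{\mathrm o}(q)T(q^4)+T_3(q).\label{X-dissect}
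\end{align}
Let $s(m)$ be $1$ if $m$ is a square and $0$ otherwise, and compare the coefficients of
$q^m$. For $m\equiv3\pmod4$ there is nothing to prove. For $m\equiv2\pmod4$ we have
$c(m)=d(m/2)\equiv s(m/2)$. For $m=4k$, the identity $d(4k)+d(k)=2d(2k)$ gives
\begin{align*}
c(4k)+c(k)=d(2k)-s(k)\equiv s(m/2)+s(m/4)\pmod2.
\end{align*}
For $m\equiv1\pmod4$ we have $\chi(a)=\chi(m/a)$ for all $a\mid m$. Jacobi's two-square
theorem therefore reads
\begin{align*}
2\,[q^m]\,T_{\mathrm o}(q)T(q^4)+s(m)
=2\sum_{a\mid m,\ a<\sqrt m}\chi(a)+s(m)-2\,[q^m]\,T_3(q).
\end{align*}
The sum on the right is congruent to $c(m)$ modulo $2$, and \eqref{X-dissect} follows.

Since $T(q)=T_{\mathrm o}(q)+T(q^4)$, we have
\begin{align*}
T(q)T_{\mathrm o}(q)T(q^4)\equiv T_{\mathrm o}(q)T(q^8)+T_{\mathrm o}(q^2)T(q^4)\pmod2.
\end{align*}
The right side is exactly the part of $T(q)T(q^2)$ with exponents congruent to $1$ or
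$2$ modulo $4$. Multiplying \eqref{X-dissect} by $T(q)$, we thus find that, modulo $2$,
\begin{align*}
T(q)X(q)&\equiv T(q)\big(X_3(q)+X(q^4)\big)+T(q)\big(T(q^4)+T_3(q)\big)\\
&\quad+\sum_{n\equiv0,3\ (\mathrm{mod}\ 4)}\rho_2(n)q^n.
\end{align*}
On the right, only $T(q)T_3(q)$ has exponents congruent to $2$ modulo $4$. This gives
\eqref{w-2}. A generic $n$ is not a sum of two squares and has $\rho_2(n)$ even. This
gives \eqref{w-generic}.
\end{proof}

For a prime $p$ with $p\,\|\,m$, put
\begin{align*}
\varepsilon_p(m)=\#\{a\mid m:a<\sqrt m,\ p\mid a\}.
\end{align*}
For odd $p$ we then have
\begin{align}
e_p(n)=\begin{cases}
\varepsilon_p(n)&\text{if $n$ is odd},\\
0&\text{if }n\equiv2\pmod4,\\
\varepsilon_p(n/4)&\text{if }4\mid n.
\end{cases}\label{e-eps}
\end{align}
By a \emph{half-system} for a nonsquare $m$ we mean a set of divisors of $m$ containing
exactly one member of each pair $\{a,m/a\}$.

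\begin{lemma}\label{lem:half}
Let $m$ be generic, let $p$ be an odd prime with $p\,\|\,m$, and let $\mathcal S$ be a
half-system for $m$. If the number of elements of $\mathcal S$ prime to $p$ is even, then
\begin{align*}
\#\{a\in\mathcal S:a<\sqrt m\}\equiv\varepsilon_p(m)\pmod2.
\end{align*}
The hypothesis holds if these elements are the divisors $a$ of $m/p$ with
$\theta(a)=-1$, for a multiplicative function $\theta$ with values $\pm1$ on the divisors
of $m/p$. Moreover, the parities of $\varepsilon_p(m)$ and $e_p(m)$ do not depend on $p$.
\end{lemma}

\begin{proof}
The divisors of $m$ that are multiples of $p$ form a half-system. Replacing an element
$a$ of a half-system by $m/a$ changes the number of elements below $\sqrt m$ by one. An
even number of such replacements leads to $\mathcal S$, which proves the first assertion.

The number of $a\mid m/p$ with $\theta(a)=-1$ is
$\frac12\big(d(m/p)-\sum_{a\mid m/p}\theta(a)\big)$. Both terms in the parentheses are
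divisible by $4$, because at least two primes divide $m/p$ exactly once. This proves the
second assertion.

Finally, let $p'\neq p$ be another odd prime with $p'\,\|\,m$. The multiples of $p'$ form
a half-system with $d(m)/4$ elements prime to $p$, and this number is even. Hence
$\varepsilon_{p'}(m)\equiv\varepsilon_p(m)\pmod2$. The same holds for $e_p$ by
\eqref{e-eps}.
\end{proof}

We now evaluate the two products in \eqref{w-generic}. The first is governed by the
Hurwitz class numbers $H(n)$. As usual, $H(0)=-1/12$, and $H(n)=0$ if $n<0$ or
$n\equiv1,2\pmod4$. Put $\lambda(n)=\frac12\sum_{ab=n}\min(a,b)$. We need the
Kronecker--Hurwitz relation and Eichler's relation (see \cite{Eic1955,Mer2014}),
\begin{align}
\sum_{t\in\mathbb Z}H(4n-t^2)&=2\sigma(n)-2\lambda(n)\qquad(n\geq1),\label{KH}\\
\sum_{t\in\mathbb Z}H(n-t^2)&=\tfrac13\sigma(n)-\lambda(n)\qquad(n\geq1\text{ odd}).
\label{Eichler}
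\end{align}
We also need the formulas of Gauss and Jacobi for sums of three and four squares,
\begin{align}
r_3(n)=12H(4n)-24H(n),\qquad r_4(n)=8\sigma(n)-32\sigma(n/4),\label{GJ}
\end{align}
valid for $n\geq0$ and $n\geq1$, respectively.

\begin{lemma}\label{lem:class}
Let $m$ be generic and let $p$ be an odd prime with $p\,\|\,m$. Then
\begin{align}
[q^{4m}]\,T(q)X_3(q)\equiv e_p(4m)+e_p(m)\pmod2.\label{class-0}
\end{align}
If moreover $m\equiv3\pmod4$, then
\begin{align}
[q^m]\,T(q)X_3(q)\equiv e_p(m)\pmod2.\label{class-3}
\end{align}
\end{lemma}

\begin{proof}
First,
\begin{align}
c(k)\equiv3H(k)\pmod2\qquad\text{for }k\equiv3\pmod4.\label{c-H}
\end{align}
Indeed, each reduced form $[\alpha,\beta,\gamma]$ of discriminant $-k$ contributes $1$
or $3$ to $3H(k)$. The forms with $0<|\beta|<\alpha<\gamma$ occur in pairs. The forms
with $\beta=\alpha\leq\gamma$ correspond, through $k=\alpha(4\gamma-\alpha)$, to the
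factorizations $k=ab$ with $b\geq3a$. The forms with $0<\beta<\alpha=\gamma$ correspond,
through $k=(2\alpha-\beta)(2\alpha+\beta)$, to those with $a<b<3a$.

By the first formula in \eqref{GJ}, the even values of $t$ contribute
$r_4(m)/12+2\sum_{j\in\mathbb Z}H(m-j^2)$ to the sum in \eqref{KH} with $n=m$. Therefore
\begin{align*}
\sum_{t\geq1\text{ odd}}3H(4m-t^2)
=2\sigma(m)+4\sigma(m/4)-3\lambda(m)-3\sum_{j\in\mathbb Z}H(m-j^2).
\end{align*}
Here
\begin{align*}
3\sum_{j\in\mathbb Z}H(m-j^2)=\begin{cases}
\sigma(m)-3\lambda(m)&\text{if $m$ is odd},\\
0&\text{if }m\equiv2\pmod4,\\
6\sigma(m/4)-6\lambda(m/4)&\text{if }4\mid m.
\end{cases}
\end{align*}
For a nonsquare $k$, the number $\lambda(k)$ is the sum of the divisors of $k$ below
$\sqrt k$. In particular, $\lambda(m)\equiv c(m)\equiv0\pmod2$ for odd generic $m$. The
last display is therefore an even integer in all three cases, and \eqref{c-H} yields
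\begin{align*}
[q^{4m}]\,T(q)X_3(q)\equiv\lambda(m)
\equiv\#\{a\mid m:a<\sqrt m,\ a\text{ odd}\}\pmod2.
\end{align*}
If $m$ is odd, this is even and $e_p(4m)=e_p(m)$, so \eqref{class-0} holds.

If $m$ is even, choose from each pair $\{a,m/a\}$ the odd member when there is one, and
the multiple of $p$ otherwise. The number of elements of this half-system below
$\sqrt m$ is congruent to $\lambda(m)+e_p(m)$. Its elements prime to $p$ are the odd
divisors of $m/p$, and their number is even. Lemma \ref{lem:half} gives
$\lambda(m)+e_p(m)\equiv\varepsilon_p(m)=e_p(4m)$, so \eqref{class-0} holds again.

Now let $m\equiv3\pmod4$. Only even $t$ contribute to \eqref{Eichler}, so
\begin{align*}
[q^m]\,T(q)X_3(q)\equiv\sum_{t\geq1}3H(m-t^2)
=\frac{\sigma(m)-3\lambda(m)-3H(m)}2\pmod2.
\end{align*}
The number $H(m)$ is the sum of the class numbers $h(-m/f^2)$ over $f^2\mid m$. Each of
these discriminants has at least three odd prime factors, so genus theory
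\cite[Theorem~3.15]{Cox} shows that $4\mid H(m)$. Since $\sigma(m)$ and $c(m)$ are also
divisible by $4$, we obtain that
\begin{align*}
[q^m]\,T(q)X_3(q)\equiv\frac{\lambda(m)-c(m)}2
\equiv\#\{a\mid m:a<\sqrt m,\ \chi(a)=-1\}\pmod2.
\end{align*}
The divisors with $\chi(a)=-1$ form a half-system, and Lemma \ref{lem:half} gives
\eqref{class-3}.
\end{proof}

For the second product we use a genus character and an involution. The involution is a
reduction step for indefinite binary forms, of the kind that appears in the proofs of
the two-square theorem by Heath-Brown \cite{HB1984} and Zagier \cite{Zag1990}.

\begin{lemma}\label{lem:inv}
Let $n\equiv1\pmod4$ be generic and let $p$ be an odd prime with $p\,\|\,n$. Then
\begin{align*}
[q^n]\,T(q)X(q^4)\equiv e_p(n)\pmod2.
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:half} we may assume that $p\equiv3\pmod4$. Let
\begin{align*}
\mathcal E=\{(a,t,b)\in\mathbb Z^3:a,b\geq1,\ t^2+4ab=n\}.
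\end{align*}
The coefficient in question counts the triples in $\mathcal E$ with $t>0$ and $a<b$. In
every triple, $t$ is odd. Also $p$ does not divide both $a$ and $b$, since $p^2\nmid n$.
Define two signs by
\begin{align*}
\psi(a,t,b)=(-1)^{(a+1)(b+1)}\chi(t),\qquad
\kappa(a,t,b)=\begin{cases}
\big(\frac ap\big)&\text{if }p\nmid a,\\[2pt]
\big(\frac{-b}p\big)&\text{if }p\nmid b.
\end{cases}
\end{align*}
The two expressions for $\kappa$ agree when both apply, because $-4ab\equiv t^2\pmod p$.
Interchanging $a$ and $b$ changes $\kappa$ and preserves $\psi$, whereas negating $t$
changes $\psi$ and preserves $\kappa$. Each orbit of these two operations thus contains
exactly one triple with $t>0$ and $a<b$, and exactly one triple with $\kappa=\psi=1$.
Hence the coefficient equals $|\mathcal E^+|$, where $\mathcal E^+$ is the set of triples
with $\kappa=\psi=1$.

For $(a,t,b)\in\mathcal E$, put $k=a+t-b$. Then $k\neq0$, as otherwise $n=(a+b)^2$. Define
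\begin{align*}
\iota(a,t,b)=\begin{cases}
(k,\ 2b-t,\ b)&\text{if }k>0,\\
(a,\ -2a-t,\ -k)&\text{if }k<0.
\end{cases}
\end{align*}
The image lies in $\mathcal E$. Its own value of $k$ is $a$ in the first case and $-b$ in
the second, so $\iota$ is an involution.

We check that $\iota$ preserves both signs. In the first case, $\kappa$ is visibly
unchanged if $p\nmid b$. If $p\mid b$, then $p\mid t$ and $k\equiv a\pmod p$, so $\kappa$
is again unchanged. Further,
\begin{align*}
\chi(2b-t)=(-1)^{b+1}\chi(t),\qquad(k+1)(b+1)\equiv a(b+1)\pmod2,
\end{align*}
so $\psi$ is unchanged. The second case is conjugate to the first under
$(a,t,b)\mapsto(b,-t,a)$, which changes both signs. Thus $|\mathcal E^+|$ has the same
parity as the number of fixed points of $\iota$ in $\mathcal E^+$.

The fixed points are the triples with $t=b$ or $t=-a$. They are
\begin{align*}
(f,g,g)\quad\text{and}\quad(g,-g,f),\qquad
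\text{where }g\mid n,\ g<\sqrt n,\ f=\tfrac14(n/g-g).
\end{align*}
For $g\mid n$, put $\kappa(g)=\big(\frac gp\big)$ if $p\nmid g$, and
$\kappa(g)=-\big(\frac{n/g}p\big)$ if $p\mid g$. At the two fixed points above, the pair
$(\kappa,\psi)$ equals $(-\kappa(g),\chi(g))$ and $(\kappa(g),-\chi(g))$, respectively.
It follows that
\begin{align*}
|\mathcal E^+|\equiv\#\{g\mid n:g<\sqrt n,\ \kappa(g)\chi(g)=-1\}\pmod2.
\end{align*}
Since $\kappa(n/g)=-\kappa(g)$ and $\chi(n/g)=\chi(g)$, the divisors with
$\kappa(g)\chi(g)=-1$ form a half-system. Lemma \ref{lem:half}, with
$\theta(g)=\big(\frac gp\big)\chi(g)$, completes the proof.
\end{proof}

These lemmas cover all four residue classes modulo $4$.

\begin{proof}[Proof of Theorem \ref{THM-1}]
By \eqref{nu-w}, it suffices to show that $w(n)\equiv e_p(n)\pmod2$. We apply
\eqref{w-generic}. If $n\equiv2\pmod4$, neither product contributes, and $e_p(n)=0$. If
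$n\equiv1\pmod4$, only $T(q)X(q^4)$ contributes, and Lemma \ref{lem:inv} applies. If
$n\equiv3\pmod4$, only $T(q)X_3(q)$ contributes, and \eqref{class-3} applies.

Finally, let $n=4m$. Then $m$ is generic and $[q^n]\,T(q)X(q^4)=w(m)$. By
\eqref{class-0} and induction on the power of $2$ dividing $n$,
\begin{align*}
w(4m)\equiv e_p(4m)+e_p(m)+w(m)\equiv e_p(4m)\pmod2,
\end{align*}
as required.
\end{proof}

\section{Proof of Theorem \ref{THM-2}}\label{sect:2}

Call an integer $n$ \emph{exceptional} if $\nu_2(n)\equiv2\pmod4$ and $\nu_3(n)$ is odd.
Neither \eqref{cong-2} nor \eqref{cong-3} can hold if $\mathcal P$ contains an
exceptional integer. The next two lemmas construct such integers. Both use the fact that
$\mathcal P$ is closed under multiplication by positive integers congruent to $1$ modulo
$A$.

\begin{lemma}\label{lem:exc-1}
If $\mathcal P$ contains an integer $N\not\equiv2\pmod4$, then it contains an exceptional
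integer.
\end{lemma}

\begin{proof}
Let $N_0=N$ if $N$ is odd, and $N_0=N/4$ otherwise. Choose large distinct primes
$p_1\equiv p_2\equiv-1\pmod{4A}$ not dividing $N$, and put $M=N_0p_1p_2$. By the prime
number theorem for arithmetic progressions, there is a prime $\ell\equiv1\pmod{4A}$ with
$M/2<\ell<M$. In particular, $\ell\nmid M$. The integer $N'=Np_1p_2\ell$ is generic and
lies in $\mathcal P$. By \eqref{e-eps},
\begin{align*}
e_\ell(N')=\varepsilon_\ell(M\ell)=\#\{a\mid M:a^2\ell<M\}=1.
\end{align*}
Theorem \ref{THM-1} shows that $N'$ is exceptional.
\end{proof}

\begin{lemma}\label{lem:exc-2}
If $\mathcal P$ contains a sum of two squares $N\equiv2\pmod4$, then it contains an
exceptional integer.
\end{lemma}

\begin{proof}
For $k\equiv2\pmod4$, let
\begin{align*}
Z(k)=\{t+si\in\mathbb Z[i]:t^2+s^2=k,\ t\equiv s\equiv1\ (\mathrm{mod}\ 4)\}.
\end{align*}
This set contains exactly one associate of each Gaussian integer of norm $k$, and it is
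stable under $z\mapsto i\bar z$. In this notation, \eqref{w-2} becomes
\begin{align}
w(k)\equiv\#\{z\in Z(k):\operatorname{Im}z<0\}\pmod2.\label{w-Gauss}
\end{align}
Choose distinct primes $p_1\equiv p_2\equiv1\pmod{4A}$ not dividing $N$, and put
$M=Np_1p_2$. Then $Z(M)$ is nonempty. For real $\varphi$, let
\begin{align*}
G(\varphi)=\#\{z\in Z(M):\operatorname{Im}(ze^{i\varphi})<0\}
+\#\{z\in Z(M):\operatorname{Re}(ze^{i\varphi})<0\}.
\end{align*}
This function is locally constant except at the angles where some $ze^{i\varphi}$ lies on
a coordinate axis. At such an angle only one $z$ has this property, since the elements of
$Z(M)$ have equal modulus and no two are associates. Hence $G$ jumps by $\pm1$ there. It
follows that $G$ is odd on some open interval $I$, which we may take to contain no
multiple of $\pi/2$.

By Hecke's theorem \cite{Hec1920}, every coprime residue class of $\mathbb Z[i]$ contains
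infinitely many primes with argument in any given open interval. Take a Gaussian prime
$\varpi\equiv1\pmod{4A}$ with argument in $I$ and with norm $\ell>M$. As $\varpi$ lies on
neither axis, $\ell$ is a rational prime, and $\ell\equiv1\pmod{4A}$. The set $Z(M\ell)$
is the disjoint union of $\varpi Z(M)$ and $\bar\varpi Z(M)$. Since
$\operatorname{Im}(i\bar z\bar\varpi)=\operatorname{Re}(z\varpi)$, formula
\eqref{w-Gauss} gives
\begin{align*}
w(M\ell)\equiv G(\arg\varpi)\equiv1\pmod2.
\end{align*}
The integer $M\ell$ lies in $\mathcal P$ and is divisible exactly once by each of $p_1$,
$p_2$ and $\ell$. It is therefore exceptional by \eqref{nu-w}.
\end{proof}

On the integers that remain, both functions have simple residues.

\begin{lemma}\label{lem:good}
Suppose that $N\equiv2\pmod4$ is not a sum of two squares. Then
\begin{align*}
\nu_2(N)\equiv\frac{\sigma(N)}2\pmod4,\qquad\nu_3(N)\equiv\frac{d(N)}4\pmod2.
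\end{align*}
Moreover, $8\mid\sigma(N)$ if and only if $8\mid d(N)$ or $N\equiv14\pmod{16}$.
\end{lemma}

\begin{proof}
Write $N=2m$. Some prime $p\equiv3\pmod4$ divides $m$ to an odd exponent $v$. Hence $d(m)$
is even and $4\mid\sigma(N)$. We have $\rho_1(N)=0$, and $w(N)$ is even by \eqref{w-2}.
Also $d(N)+4c(m)=4d(m)\equiv0\pmod8$. Thus \eqref{nu2} and \eqref{nu3} reduce to
\begin{align*}
2\nu_2(N)\equiv\sigma(N),\qquad4\nu_3(N)\equiv d(N)+\sigma(N)+4\rho_2(N)\pmod8.
\end{align*}
It remains to prove that $\sigma(N)\equiv4\rho_2(N)\pmod8$, together with the last
assertion.

If $8\mid d(N)$, then $v\equiv3\pmod4$ or a second prime divides $m$ to an odd exponent.
In either case $8\mid\sigma(N)$, and $\rho_2(N)$ is even by \eqref{rho}.

If $8\nmid d(N)$, then $m=p^vr^2$ with $v\equiv1\pmod4$ and $p\nmid r$. In this case
$\sigma(N)$ is an odd multiple of $p+1$, and $2\rho_2(N)$ is an odd multiple of
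$1+\big(\frac{-8}p\big)$. So $\sigma(N)$ and $4\rho_2(N)$ are both congruent to $4$
modulo $8$ if $p\equiv3\pmod8$, and both divisible by $8$ if $p\equiv7\pmod8$. Since
$N\equiv2p\pmod{16}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM-2}]
By Lemmas \ref{lem:exc-1} and \ref{lem:exc-2}, each of \eqref{cong-2} and \eqref{cong-3}
implies that every $N\in\mathcal P$ is congruent to $2$ modulo $4$ and is not a sum of two
squares. Statements (i) and (ii) now follow from Lemma \ref{lem:good}.

For such $N$ the number $d(N/2)$ is even, so $d(N)=2d(N/2)\equiv d(N/2)^2\pmod8$. Together
with (i), this proves Conjecture \ref{conj-1}. By Lemma \ref{lem:good}, $8\mid d(N)$
implies $8\mid\sigma(N)$ for such $N$. Together with (i) and (ii), this proves Conjecture
\ref{conj-2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
Write $\gcd(A,B)=2Fh$ and $C=B/(2F)$. Then $A'$ is even, and $h$ and $C$ are prime to
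$A'$. The elements of $\mathcal P$ are the numbers $N=2FM$ with $M\geq C$, $h\mid M$ and
$M\equiv C\pmod{A'}$. In particular, $M$ is prime to $2F$ and $d(N)=2d(F)d(M)$. We record
two consequences.
\begin{enumerate}[(1)]
\item $M$ can be a square if and only if $C$ is a square modulo $A'$.
\item By Dirichlet's theorem, $M$ can be $h^2\ell$ with $\ell$ an arbitrarily large prime.
In doing so we may prescribe any residue of $N$ modulo $16$ that occurs in $\mathcal P$.
\end{enumerate}

It follows from (1) and (2) that $8\mid d(N)$ for all $N\in\mathcal P$ exactly when (a)
holds. If (b) holds, then $\mathcal P$ contains no sum of two squares. If (b) fails, then
(2) gives an element $N=2Fh^2\ell\equiv2\pmod8$. Here $\ell\equiv1\pmod4$, so $N$ is a sum
of two squares. Theorem \ref{THM-2}(ii) now gives the criterion for \eqref{cong-3}.

By Theorem \ref{THM-2}(i) and Lemma \ref{lem:good}, the congruence \eqref{cong-2} holds
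exactly when (b) holds and
\begin{align}
N\equiv14\pmod{16}\quad\text{for every $N\in\mathcal P$ with $8\nmid d(N)$}.\label{crit}
\end{align}
Condition (c) implies (b). It also implies \eqref{crit}: if $F\equiv7\pmod8$ and
$8\nmid d(N)$, then $M$ is an odd square.

Conversely, suppose that \eqref{crit} holds and (a) fails. If $F$ is not a square, then
$d(F)\equiv2\pmod4$, and by (1) we may take $M$ to be a square. Then \eqref{crit} forces
$F\equiv7\pmod8$. If $F$ is a square, the elements in (2) satisfy $8\nmid d(N)$. Then
\eqref{crit} forces $16\mid A$ and $B\equiv14\pmod{16}$. In both cases (c) holds.
\end{proof}

\section{Proof of Theorem \ref{THM-3}}\label{sect:3}

In this section $x$ is large, $\ell$ denotes a prime, and
\begin{align*}
L=(\log x)^{-\delta}(\log\log x)^{-3/2}.
\end{align*}
Let $\mathcal N(M,y,z)$ be the number of integers $m\leq M$ with at least one divisor in
$(y,z]$, and let $\mathcal N_1(M,y,z)$ be the number with exactly one. We use the
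following special cases of Ford's theorems \cite[Theorems~1(v) and 4]{For2008}. For
sufficiently large $y$, and with $z=y^{1+u}$,
\begin{align}
\mathcal N(M,y,z)&\asymp Mu^\delta\big(\log(2/u)\big)^{-3/2}
&&(M\geq y^2,\ 2y\leq z\leq y^2),\label{Ford-1}\\
\mathcal N_1(M,y,2y)&\gg\mathcal N(M,y,2y)&&(M\geq y^3).\label{Ford-2}
\end{align}

The integers that are not generic are negligible on this scale.

\begin{lemma}\label{lem:nongeneric}
The number of $n\leq x$ that are not generic is $O(x/\sqrt{\log x})$.
\end{lemma}

\begin{proof}
Write $n=sr$, where $s$ is powerful and $r$ is squarefree and prime to $s$. If $n$ is not
generic, then $r$ is a sum of two squares or has at most three prime factors. By Landau's
theorems, there are $O(R/\sqrt{\log2R})$ such $r\leq R$. Take $R=x/s$ and sum over $s$,
using the convergence of $\sum s^{-2/3}$ over the powerful numbers.
\end{proof}

Let $E(x)$ be the number of generic $m\leq x$ for which $\varepsilon_p(m)$ is odd. By
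Lemma \ref{lem:half}, the choice of the odd prime $p\,\|\,m$ does not matter. We take $p$
small for the upper bound and large for the lower bound.

\begin{lemma}\label{lem:upper}
We have $E(x)\ll xL$.
\end{lemma}

\begin{proof}
Let $m$ be counted by $E(x)$, and let $p$ be the least odd prime with $p\,\|\,m$. Write
$m=spr$, where $r$ is the product of the other odd primes that divide $m$ exactly once.
Then $p\leq x^{1/3}$, and $s$ is a power of $2$ times a powerful number. The series
$\sum s^{-2/3}$ over such $s$ converges, so the integers $m$ with $s>x^{1/10}$ number
$O(x^{29/30})$. Of the others, at most $x^{1/10+1/3+1/4}$ have $r\leq x^{1/4}$. We discard
both sets.

The number $\varepsilon_p(m)$ of divisors of $sr$ below $\sqrt{sr/p}$ is odd, while
$c(sr)=d(sr)/2$ is even. Hence $sr$ has a divisor $a$ with
$\sqrt{sr/p}\leq a<\sqrt{sr}$. Put $K=sp$ and $b=\gcd(a,r)$. Since $a/s\leq b\leq a$, both
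$b$ and $r/b$ lie in $[\sqrt{r/K},\sqrt{rK}]$.

Fix $s$ and $p$, and fix $R=2^{-j}x/K\geq x^{1/4}$ with $j\geq0$. Let $\mathcal R$ be the
set of $r\in(R/2,R]$ that occur, and put
\begin{align*}
y=\sqrt{R/(2K)},\qquad z=\sqrt{RK}.
\end{align*}
Let $\mathcal Q$ be the set of positive integers that have a divisor in $(y,z]$ and whose
prime factors all lie in $(p,x]$. If $r\in\mathcal R$ and $\ell\mid r$, then one of $b$
and $r/b$ divides $r/\ell$, so $r/\ell\in\mathcal Q$. Chebyshev's bound gives
\begin{align}
|\mathcal R|\log(R/2)\leq\sum_{r\in\mathcal R}\sum_{\ell\mid r}\log\ell
\leq\sum_{k\in\mathcal Q}\sum_{\ell\leq R/k}\log\ell
\ll R\sum_{k\in\mathcal Q}\frac1k.\label{step-1}
\end{align}

Let $\eta$ be the natural density of the integers with a divisor in $(y,z]$. For
$k\in\mathcal Q$, consider the integers $kk'$ with $k'$ free of primes in $(p,x]$. These
sets are pairwise disjoint, and all their elements have a divisor in $(y,z]$. By Mertens'
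theorem,
\begin{align}
\eta\geq\sum_{k\in\mathcal Q}\frac1k\prod_{p<\ell\leq x}\Big(1-\frac1\ell\Big)
\gg\frac{\log p}{\log x}\sum_{k\in\mathcal Q}\frac1k.\label{step-2}
\end{align}
From \eqref{step-1} and \eqref{step-2} we get $|\mathcal R|\ll R\eta/\log p$.

We claim that $\eta\ll(\log K)^{1/2}L$. If $\log K\leq\sqrt{\log x}$, then
$\log y\asymp\log x$ and $z/y=\sqrt2K$. The claim follows from \eqref{Ford-1} with
$u\asymp\log K/\log x$ and $M\to\infty$. If $\log K>\sqrt{\log x}$, it follows from
$\eta\leq1$ and $\delta<1/4$.

Summing over $j$, $s$ and $p$, and using $\log(sp)\leq(1+\log s)\log p$, we conclude that
\begin{align*}
E(x)\ll x^{29/30}+xL\sum_s\frac{(1+\log s)^{1/2}}s\sum_p\frac1{p(\log p)^{1/2}}\ll xL,
\end{align*}
since both series converge.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $E(x)\gg xL$.
\end{lemma}

\begin{proof}
Let $f_m(y)$ be the number of divisors of $m$ not exceeding $y$. For $m\leq x^{4/5}$,
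define the set of real numbers
\begin{align*}
U_m=\big\{v\in[x^{1/5},x/m]:f_m\big(\sqrt{m/v}\big)\text{ is odd}\big\}.
\end{align*}
Let $J$ be the number of pairs $(m,\ell)$ with $\ell\in U_m$. If $\ell\nmid m$ for such a
pair, then $\varepsilon_\ell(m\ell)=f_m(\sqrt{m/\ell})$ is odd. Each integer up to $x$ is
the product $m\ell$ for at most five pairs, and only $O(x^{4/5})$ pairs have $\ell\mid m$.
By Lemma \ref{lem:nongeneric},
\begin{align}
E(x)\geq J/5-O\big(x/\sqrt{\log x}\big).\label{step-3}
\end{align}

The set $U_m$ is a union of at most $d(m)$ intervals. Let $|U_m|$ be its measure. The
prime number theorem gives
\begin{align*}
\sum_{\ell\in U_m}\log\ell=|U_m|+O\Big(\frac{d(m)\,x}{m(\log x)^3}\Big).
\end{align*}
We sum over $m$ and substitute $v=m/y^2$ in each $|U_m|$. This gives
\begin{align}
J\log x\geq2\int_0^\infty S(y)\frac{dy}{y^3}-O\Big(\frac x{\log x}\Big),\label{step-4}
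\end{align}
where $S(y)$ is the sum of the integers $m$ with $x^{1/5}y^2\leq m\leq y\sqrt x$ and
$f_m(y)$ odd.

Let $x^{1/5}\leq y\leq x^{1/4}$ and $M=y\sqrt x$, so that $M\geq y^3$. By \eqref{Ford-1}
and \eqref{Ford-2}, there is an absolute constant $\gamma\in(0,1)$ such that
\begin{align*}
\mathcal N_1(M,y,2y)-\mathcal N(\gamma M,y,2y)\gg ML.
\end{align*}
Thus $f_m(2y)-f_m(y)=1$ for $\gg ML$ integers $m\in(\gamma M,M]$. Since
$\gamma M\geq x^{1/5}(2y)^2$ for large $x$, each of them is a term of $S(y)$ or of
$S(2y)$. Therefore $S(y)+S(2y)\gg M^2L=y^2xL$, and
\begin{align*}
5\int_0^\infty S(y)\frac{dy}{y^3}
\geq\int_{x^{1/5}}^{x^{1/4}}\big(S(y)+S(2y)\big)\frac{dy}{y^3}\gg xL\log x.
\end{align*}
By \eqref{step-4} we have $J\gg xL$, and \eqref{step-3} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM-3}]
By Theorem \ref{THM-1}, a generic $n$ belongs to either of the two sets exactly when
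$e_p(n)$ is odd. By \eqref{e-eps}, the number of such $n\leq x$ lies between $E(x/4)$ and
$E(x)+E(x/4)$. The theorem now follows from Lemmas \ref{lem:nongeneric}, \ref{lem:upper}
and \ref{lem:lower}.
\end{proof}

\section{Concluding remarks}

We have reduced $\nu_2(n)$ modulo $4$ and $\nu_3(n)$ modulo $2$ to the series $T(q)X(q)$.
The parity of its coefficients depends on the sizes of rational divisors when
$n\not\equiv2\pmod4$, and on the arguments of Gaussian divisors when $n\equiv2\pmod4$. A
congruence can hold on a whole progression only when neither kind of divisor contributes,
which explains the conditions in Keith's conjectures.

Keith \cite[Sect.~5]{Kei2017} also asked whether $\nu_2$ has congruences to moduli other
than $2$ and $4$, whether $\nu_3$ has any to moduli other than $2$, and whether $\nu_k$
has any for $k\geq4$. We do not settle these questions. Theorem \ref{THM-2} does show that
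any congruence for $\nu_2$ modulo a multiple of $4$, or for $\nu_3$ modulo an even number,
must occur on one of the progressions in Corollary \ref{COR}.

\end{document}
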